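\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\uP}{\mathcal{U}}
\newcommand{\iP}{\mathcal{I}}
\newcommand{\sP}{\mathcal{S}}
\newcommand{\eP}{\mathcal{E}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\TProb}{\mathsf{P}}
\newcommand{\fotl}{\textsf{FOTL}}
\newcommand{\imp}{\Rightarrow}
\newcommand{\nxt}{{\bigcirc}}
\newcommand{\always}{\square}
\newcommand{\sometime}{\lozenge}
\newcommand{\true}{\mathbf{true}}

\begin{document}
\title{A Direct Completeness Proof for\\ Monodic Temporal Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Monodic temporal resolution, due to Degtyarev, Fisher and Konev, is a
refutation calculus for the monodic fragment of First-Order Temporal Logic
(\fotl). Its completeness was established by abstracting first-order
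structures to the vertices of a finite graph, and then recovering a model
from runs along a carefully chosen path.

We give a short proof in which no such abstraction is made. We fix one
countable domain and show that whatever the derived step clauses permit at
the next moment can be realised on that domain, even when the behaviour of
one chosen element is prescribed. A problem that is closed under the rules
and has not been refuted then has a model, built by serving its
eventualities one element at a time. The only result we import is the
L\"owenheim--Skolem theorem. The same argument proves completeness over
expanding domains.
\end{abstract}

\section{Introduction}
\label{sec:introduction}
First-Order Temporal Logic (\fotl) is a natural language for describing
systems with unboundedly many components, but its valid formulae are not
recursively enumerable~\cite{SH88}. Hodkinson, Wolter and
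Zakharyaschev~\cite{HWZ00} isolated the \emph{monodic} fragment, which has
large decidable subclasses and is finitely axiomatisable~\cite{WZ02}.
Degtyarev, Fisher and Konev~\cite{DFK03,DFK06} then lifted clausal temporal
resolution~\cite{Fisher91,FDP01,DFK02} to this fragment and proved the
resulting calculus complete. Later decision procedures and theorem provers
build on their work~\cite{KDDFH05,HKS05,LH10}.

The proof in~\cite[Section~5]{DFK03} is long. It replaces structures by
\emph{colour schemes}, joins these into a \emph{behaviour graph}, and
represents individuals by \emph{runs}, in the manner of the quasimodels
of~\cite{HWZ00}. It then constructs an ultimately periodic path that carries
enough runs fulfilling all eventualities, turns these runs into a domain by
a cardinality argument, and concludes by induction on the size of the graph.
The journal version~\cite{DFK06} also rests on the behaviour graph, and we
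know of no proof that avoids it.

Most of this work is needed because an edge of the graph does not say which
individual becomes which, so that individuals have to be recovered
afterwards. We keep the individuals from the start. All our states are
structures on one countable domain, and one state follows another when the
pair satisfies the step clauses in the ordinary sense. A single lemma shows
that there are enough such successors. After it, an eventuality $L(d)$ for
an element $d$ can be handled like a propositional one, and any fair
schedule of these eventualities produces a model. The graph, the runs, the
periodic path and the induction all disappear.

The individual ingredients have precedents. Reading a loop off a set of
reachable states comes from~\cite{FDP01,DFK03}, and serving eventualities in
turn is familiar from propositional temporal logic~\cite{GPSS80}. Copying
elements in the absence of equality is classical, and is used
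in~\cite{HWZ00,DFK03}. Claims (i)--(iii) in the proof of
Lemma~\ref{lem:succ} correspond to the lemma on suitable pairs of colours
in~\cite{DFK03}. Building a model from a saturated set is the usual method
for classical resolution, and Suda and Weidenbach~\cite{SW12} apply it to
propositional temporal logic. Our contribution is to realise each step at
once on a fixed domain (Lemma~\ref{lem:succ}), and to run the loop argument
on the structures so obtained (Lemma~\ref{lem:goal}).

Sections~\ref{sec:fotl} and~\ref{sec:dsnf} recall the logic and its normal
form. Section~\ref{sec:calculus} gives the calculus and states the
completeness theorem, and Section~\ref{sec:proof} contains the whole proof.
We treat expanding domains in Section~\ref{sec:expanding} and close with
some remarks in Section~\ref{sec:concl}.

\section{First-Order Temporal Logic}
\label{sec:fotl}
The language has predicate symbols of any arity (including propositions) and
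constants, but neither equality nor function symbols. We need only the
temporal operators $\nxt$, $\always$ and $\sometime$. A formula is
\emph{monodic} if each of its subformulae whose main connective is temporal
has at most one free variable.

A \emph{temporal structure} is a sequence $\gM_0,\gM_1,\dots$ of first-order
structures that share a non-empty domain and agree on the constants. Under a
given assignment, $\nxt\phi$ holds at moment $n$ if $\phi$ holds at $n+1$,
$\always\phi$ holds at $n$ if $\phi$ holds at every $m\geq n$, and
$\sometime\phi$ holds at $n$ if $\phi$ holds at some $m\geq n$. A
\emph{model} of a sentence is a temporal structure in which it holds at
moment $0$.

For a first-order structure $N$, we write $|N|$ for its domain and $c^N$ for
the value of the constant $c$. Finite sets count as countable. We use the
L\"owenheim--Skolem theorem in the following form: \emph{if a first-order
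formula is true in some structure under some assignment, then it is true in
a countable structure under some assignment.}

\section{Divided Separated Normal Form}
\label{sec:dsnf}
The calculus operates on problems of the following kind, to which all
monodic formulae can be reduced~\cite[Section~3]{DFK03}.

\begin{definition}[Monodic Temporal Problem]
A \emph{monodic temporal problem} $\TProb=\langle\uP,\iP,\sP,\eP\rangle$
consists of four finite sets:
\begin{enumerate}
\item the \emph{universal part} $\uP$ and the \emph{initial part} $\iP$,
  which contain arbitrary first-order sentences;
\item the \emph{step part} $\sP$, which contains \emph{ground} step clauses
  $l\imp\nxt m$ and \emph{non-ground} step clauses $P_i(x)\imp\nxt M_i(x)$,
  $1\leq i\leq k$;
\item the \emph{eventuality part} $\eP$, which contains \emph{ground}
  eventualities $\sometime l$ and \emph{non-ground} eventualities
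  $\sometime L(x)$.
\end{enumerate}
Here $l,m$ are propositional literals and $P_i(x),M_i(x),L(x)$ are unary
literals.
\end{definition}
We identify a finite set of formulae with its conjunction; the empty
conjunction is $\true$. A model of $\TProb$ is a model of
\[
\iP\land\always\uP\land\always\forall x\,\sP\land\always\forall x\,\eP .
\]
Thus $\sometime L(x)\in\eP$ asks that every element satisfy $L$ infinitely
often. Throughout, $C$ denotes the set of constants occurring in $\TProb$.

\section{Temporal Resolution}
\label{sec:calculus}
The calculus in this section is that of~\cite[Section~4]{DFK03}. Its
premises are obtained by combining step clauses.

\begin{definition}[Derived Step Clauses]
For non-empty $T\subseteq\{1,\dots,k\}$, for $1\leq j\leq k$ and for
$c\in C$, the following are \emph{derived step clauses}:
\begin{align}
\textstyle\exists x\bigwedge_{i\in T}P_i(x)&\;\imp\;
  \textstyle\nxt\exists x\bigwedge_{i\in T}M_i(x),\label{eq:exists}\\
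\textstyle\forall x\bigvee_{i\in T}P_i(x)&\;\imp\;
  \textstyle\nxt\forall x\bigvee_{i\in T}M_i(x),\label{eq:forall}\\
P_j(c)&\;\imp\;\nxt M_j(c).\label{eq:const}
\end{align}
\end{definition}

\begin{definition}[Merged Step Clauses]
Given a set of derived or ground step clauses, let $\mA$ be the conjunction
of their left-hand sides and $\mB$ the conjunction of the formulae under
$\nxt$ on their right-hand sides. Then $\mA\imp\nxt\mB$ is a \emph{merged
derived step clause}. If, in addition, $T\subseteq\{1,\dots,k\}$ (possibly
empty), $A(x)=\bigwedge_{i\in T}P_i(x)$ and $B(x)=\bigwedge_{i\in T}M_i(x)$,
then
\[
\forall x\,\bigl(\mA\land A(x)\imp\nxt(\mB\land B(x))\bigr)
\]
is a \emph{full merged step clause}. Either kind of clause is
\emph{degenerate} if the given set is empty.
\end{definition}

\begin{definition}[Constant Flooding]
The problem $\TProb^c$ is $\TProb$ with the ground eventuality
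$\sometime L(c)$ added for each $\sometime L(x)\in\eP$ and each $c\in C$.
\end{definition}
One may let the literal $L(c)$ play the role of $l$ in the rules below, or
rename it by a new proposition $l$, adding $l\imp L(c)$ to the universal
part. Our proof covers both conventions.

\subsubsection*{Inference Rules.}
Here $\uP$ is the current universal part, and all side conditions are
first-order. We shall never use a degenerate clause as a premise.
\begin{itemize}
\item \emph{Step resolution.} From a merged derived step clause
  $\mA\imp\nxt\mB$ such that $\uP\land\mB$ is unsatisfiable, infer
  $\lnot\mA$.
\item \emph{Eventuality resolution.} From $\sometime L(x)\in\eP$ and full
  merged step clauses
  $\forall x(\mA_i\land A_i(x)\imp\nxt(\mB_i\land B_i(x)))$,
  $1\leq i\leq n$, infer
  \[
  \textstyle\forall x\bigwedge_{i=1}^n(\lnot\mA_i\lor\lnot A_i(x)),
  \]
  provided that the clauses form a \emph{loop}: for each $i$, the formula
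  \[
  \textstyle\forall x\,\bigl(\uP\land\mB_i\land B_i(x)\;\imp\;
  \lnot L(x)\land\bigvee_{j=1}^n(\mA_j\land A_j(x))\bigr)
  \]
  is valid.
\item \emph{Ground eventuality resolution.} From $\sometime l\in\eP$ and
  merged derived step clauses $\mA_i\imp\nxt\mB_i$, $1\leq i\leq n$, infer
  $\bigwedge_{i=1}^n\lnot\mA_i$, provided that the clauses form a
  \emph{ground loop}: for each $i$,
  $\uP\land\mB_i\models\lnot l\land\bigvee_{j=1}^n\mA_j$.
\item \emph{Termination.} The \emph{initial}, \emph{eventuality} and
  \emph{ground eventuality} termination rules apply, respectively, if
  $\uP\land\iP$ is unsatisfiable, if $\uP\models\forall x\lnot L(x)$ for
  some $\sometime L(x)\in\eP$, and if $\uP\models\lnot l$ for some
  $\sometime l\in\eP$.
\end{itemize}

\begin{definition}[Derivation]
A \emph{derivation} starts from the given universal part and repeatedly adds
to it the conclusion of one of the three resolution rules, leaving $\iP$,
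$\sP$ and $\eP$ unchanged. It \emph{terminates successfully} when a
termination rule applies.
\end{definition}

\begin{example}\label{ex:main}
Adapting an example from~\cite{DFK03}, let
\[
\begin{array}{ll}
\iP=\{\forall xP(x)\},\qquad & \uP=\{l\imp\exists x\lnot P(x)\},\\
\sP=\{P(x)\imp\nxt P(x)\},\qquad & \eP=\{\sometime l\}.
\end{array}
\]
The derived clause $\forall xP(x)\imp\nxt\forall xP(x)$ is a ground loop for
$\sometime l$. We infer $\lnot\forall xP(x)$, and the initial termination
rule applies.
\end{example}

The rules are sound~\cite{DFK03}, although we shall not use this. Our
subject is the converse, which is the main theorem of that paper.

\begin{theorem}[Completeness of Temporal Resolution]\label{th:complete}
If a monodic temporal problem $\TProb$ is unsatisfiable, then some
derivation from $\TProb^c$ terminates successfully.
\end{theorem}

\section{Completeness of Temporal Resolution}
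\label{sec:proof}
We apply the rules until nothing new appears and show that, unless a
termination rule then applies, a model can be assembled one moment at a
time.

There are only finitely many merged clauses of either kind. Hence there are
only finitely many sets of premises, and finitely many possible conclusions,
whatever the universal part may be. Starting from $\TProb^c$, add new
conclusions for as long as this is possible. From now on, $\eP$ is the
eventuality part of $\TProb^c$ and $\uP$ is the last universal part of this
finite derivation. Thus \emph{$\uP$ contains the conclusion of every
inference whose side conditions hold for $\uP$}. If a termination rule
applies, there is nothing to prove. So \emph{we assume that none applies},
and construct a model of $\TProb$.

Fix a countably infinite set $D\supseteq C$, which will be the domain of the
model. Call a map $f\colon X\to Y$ a \emph{covering} if it takes every value
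in $Y$ infinitely often. A covering exists whenever $X$ is countably
infinite and $Y$ is countable and non-empty, and it remains a covering if
finitely many of its values are changed within $Y$.

\begin{definition}[World]
Two elements of a structure are \emph{twins} if they satisfy the same
literals among $P_1(x),\dots,P_k(x)$. A \emph{world} is a first-order model
of $\uP$ with domain $D$, in which each constant denotes itself and each
element has infinitely many twins.

For worlds $V$ and $V'$, we write $V\to V'$ if the pair obeys the step
clauses: $V\models P_i(e)$ implies $V'\models M_i(e)$ for all $i$ and all
$e\in D$, and $V\models l$ implies $V'\models m$ for all $l\imp\nxt m$ in
$\sP$. The transitive closure of $\to$ is $\to^+$.
\end{definition}

\begin{lemma}[Copying]\label{lem:copy}
Let $N\models\uP$, and let $f\colon D\to|N|$ be a covering with $f(c)=c^N$
for all $c\in C$. Then there is a world $N^f$ such that, for every
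first-order formula $\phi$ and all $e_1,\dots,e_n\in D$,
\[
N^f\models\phi(e_1,\dots,e_n)\quad\text{iff}\quad
N\models\phi(f(e_1),\dots,f(e_n)).
\]
\end{lemma}
\begin{proof}
Let constants denote themselves, and use the displayed equivalence to define
the predicates. It then holds for all atoms, since $f(c)=c^N$ and there is
no equality. It extends to all formulae by induction, the quantifier step
using that $f$ is onto. In particular, $N^f\models\uP$, and elements with
the same image under $f$ are twins. \qed
\end{proof}

Next we collect the clauses that a world $V$ triggers. Let
$\mA_V\imp\nxt\mB_V$ be the result of merging \emph{all} derived and ground
step clauses whose left-hand sides are true in $V$. For $e\in D$, put
\[
A_{V,e}(x)=\bigwedge_{i\,:\,V\models P_i(e)}P_i(x),\qquad
B_{V,e}(x)=\bigwedge_{i\,:\,V\models P_i(e)}M_i(x).
\]
These are formulae of the original language; $V$ and $e$ are merely indices.
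By construction,
\begin{equation}\label{eq:self}
V\models\mA_V\land A_{V,e}(e).
\end{equation}

\begin{lemma}[Successor]\label{lem:succ}
Let $V$ be a world and $N$ a countable model of $\uP\land\mB_V$. Then there
is a world $V'$ with $V\to V'$ that satisfies the same sentences as $N$.
Moreover, given $d\in D\setminus C$ and $b\in|N|$ with
$N\models B_{V,d}(b)$, we can choose $V'$ so that $d$ satisfies the same
formulae in $V'$ as $b$ does in $N$.
\end{lemma}
\begin{proof}
For $e\in D$, let $Y_e=\{a\in|N| : N\models B_{V,e}(a)\}$. Each kind of
derived clause yields one fact about these sets.
\begin{enumerate}
\item[(i)] \emph{Each $Y_e$ is non-empty.} Let $T=\{i:V\models P_i(e)\}$. If
  $T=\emptyset$, then $Y_e=|N|$. Otherwise the left-hand side
  of~(\ref{eq:exists}) is true in $V$, so $\exists xB_{V,e}(x)$ is a
  conjunct of $\mB_V$.
\item[(ii)] \emph{Each $a\in|N|$ lies in some $Y_e$.} Let
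  $T=\{i:N\not\models M_i(a)\}$. If $T=\emptyset$, any $e$ will do.
  Otherwise $\forall x\bigvee_{i\in T}M_i(x)$ is false in $N$, so it is not
  a conjunct of $\mB_V$, and the left-hand side of~(\ref{eq:forall}) is
  false in $V$. Hence some $e$ satisfies no $P_i$ with $i\in T$, which means
  that $a\in Y_e$.
\item[(iii)] \emph{For $c\in C$, we have $c^N\in Y_c$.} If
  $V\models P_j(c)$, then $M_j(c)$ is a conjunct of $\mB_V$
  by~(\ref{eq:const}).
\end{enumerate}
Twins in $V$ have the same set $Y_e$, and each class of twins is infinite.
By~(i), we can therefore define $f$ on each class to be a covering of the
corresponding $Y_e$. By~(ii), $f$ is a covering of $|N|$. Now reset
$f(c)=c^N$ for $c\in C$ and, if $d$ and $b$ are given, $f(d)=b$. The result
is still a covering. By~(iii) and the hypothesis on $b$, we still have
$f(e)\in Y_e$ for every $e$.

Let $V'=N^f$. If $V\models P_i(e)$, then $N\models M_i(f(e))$ because
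$f(e)\in Y_e$, and so $V'\models M_i(e)$. If $l\imp\nxt m$ is in $\sP$ and
$V\models l$, then $m$ is a conjunct of $\mB_V$, and so $V'\models m$. Thus
$V\to V'$. The remaining assertions follow from Lemma~\ref{lem:copy}. \qed
\end{proof}

\begin{definition}[Goal]
The \emph{goals} are $\true$, the literals $l$ with $\sometime l\in\eP$, and
the instances $L(d)$ with $\sometime L(x)\in\eP$ and $d\in D\setminus C$.
\end{definition}

\begin{lemma}[Reachability]\label{lem:goal}
For every world $W$ and every goal $g$, there is a world $W'$ such that
$W\to^+W'$ and $W'\models g$.
\end{lemma}
\begin{proof}
\emph{The goal $\true$.} Suppose that $\uP\land\mB_W$ is unsatisfiable.
Since $W\models\uP$, the clause $\mA_W\imp\nxt\mB_W$ is not degenerate, so
$\lnot\mA_W\in\uP$ by step resolution. This contradicts~(\ref{eq:self}).
Hence $\uP\land\mB_W$ has a countable model, and Lemma~\ref{lem:succ} gives
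a successor of $W$.

\smallskip\noindent
\emph{A goal $L(d)$.} Suppose that $L(d)$ is false in every $W'$ with
$W\to^+W'$. Let $\mR$ consist of $W$ and all these worlds. We claim that the
clauses
\begin{equation}\label{eq:loop}
\forall x\,\bigl(\mA_V\land A_{V,d}(x)\imp\nxt(\mB_V\land B_{V,d}(x))\bigr),
\qquad V\in\mR,
\end{equation}
of which only finitely many are distinct, form a loop. It suffices to check
the loop condition in countable structures. So let $V\in\mR$, let $N$ be
countable, and let $N\models\uP\land\mB_V\land B_{V,d}(b)$. Take $V'$ from
Lemma~\ref{lem:succ}. Then $W\to^+V'$, so $V'\in\mR$. By our supposition
and~(\ref{eq:self}), the formula
\[
\lnot L(x)\land\mA_{V'}\land A_{V',d}(x)
\]
holds of $d$ in $V'$. It therefore holds of $b$ in $N$, which proves the
claim.

No clause in~(\ref{eq:loop}) is degenerate. Indeed, if $V$ triggers no
clause, then $V\models\lnot\exists xP_i(x)$ for all $i$, so $\mB_V$ and
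$B_{V,d}(x)$ are both $\true$. The loop condition would then give
$\uP\models\forall x\lnot L(x)$, and a termination rule would apply. So the
conclusion of eventuality resolution belongs to $\uP$ and is true in $W$.
But it implies $\forall x(\lnot\mA_W\lor\lnot A_{W,d}(x))$,
contradicting~(\ref{eq:self}).

\smallskip\noindent
\emph{A goal $l$.} Suppose that $l$ is false in every $W'$ with $W\to^+W'$,
and define $\mR$ as before. By Lemma~\ref{lem:succ}, for $V\in\mR$, each
countable model of $\uP\land\mB_V$ satisfies $\lnot l\land\mA_{V'}$ for some
$V'\in\mR$. So the clauses $\mA_V\imp\nxt\mB_V$, $V\in\mR$, form a ground
loop. None is degenerate, since $\uP\not\models\lnot l$. Ground eventuality
resolution gives $\uP\models\lnot\mA_W$, again
contradicting~(\ref{eq:self}). \qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:complete}]
As the initial termination rule does not apply, $\uP\land\iP$ has a
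countable model $N$. Choose a covering $f\colon D\to|N|$ with $f(c)=c^N$ for
$c\in C$. Then $W_0=N^f$ is a world satisfying $\iP$.

List the goals as $g_0,g_1,\dots$ so that each occurs infinitely often. At
stage $s$, use Lemma~\ref{lem:goal} to extend the sequence built so far, by
at least one world, so that it ends in a world satisfying $g_s$. This
produces a sequence
\[
W_0\to W_1\to W_2\to\cdots
\]
in which every goal is true infinitely often. It is a temporal structure
with domain $D$. It satisfies $\iP$ at moment $0$, and $\uP$ and the step
clauses at all moments. Every ground eventuality is a goal, and so is $L(d)$
whenever $\sometime L(x)\in\eP$ and $d\notin C$. Finally, for $c\in C$,
flooding has supplied a goal $l$ with $\uP\models l\imp L(c)$, so $L(c)$ is
true infinitely often too. Since $\uP$ contains the original universal part,
we have a model of $\TProb$. Hence, if $\TProb$ is unsatisfiable, a
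termination rule must apply to $\uP$. \qed
\end{proof}

\begin{example}[Example~\ref{ex:main} contd.]
Before $\uP$ has been closed under the rules, the argument of
Lemma~\ref{lem:goal} exhibits a missing inference. Take the original
universal part, and let $W$ be the world in which $P$ holds of every element
and $l$ is false. Its only successor is $W$ itself, so the goal $l$ cannot
be reached and $\mR=\{W\}$. Both $\mA_W$ and $\mB_W$ are
$\exists xP(x)\land\forall xP(x)$. Up to equivalence, this is the loop used
in Example~\ref{ex:main}.
\end{example}

\begin{note}
Lemma~\ref{lem:succ} can direct the element $d$ to any admissible $b$, but
it has no such freedom for a constant $c$, which must be sent to $c^N$. This
is why the eventualities of constants have to be made ground, and it
explains the role of flooding.
\end{note}

\section{Semantics with Expanding Domains}
\label{sec:expanding}
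Over \emph{expanding domains}, a temporal structure need only satisfy
$|\gM_0|\subseteq|\gM_1|\subseteq\cdots$. Constants remain rigid, and
quantifiers at moment $n$ range over $|\gM_n|$. The problem of
Example~\ref{ex:main} now becomes satisfiable, because a new element need
not satisfy $P$. Accordingly, the calculus of~\cite{DFK03} for this
semantics omits the derived clauses~(\ref{eq:forall}). We used these clauses
only in claim~(ii), and new elements can take over their task.

\begin{theorem}[Completeness for Expanding Domains]
If a monodic temporal problem $\TProb$ is unsatisfiable over expanding
domains, then some derivation from $\TProb^c$ that does not use the
clauses~(\ref{eq:forall}) terminates successfully.
\end{theorem}
\begin{proof}
Repeat Section~\ref{sec:proof} without the clauses~(\ref{eq:forall}). Fix
countable sets $C\subseteq D_0\subseteq D_1\subseteq\cdots$ such that $D_0$
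and all $D_{n+1}\setminus D_n$ are infinite. A world may now have any $D_n$
as its domain. We write $V\to V'$ if, for some $n$, their domains are $D_n$
and $D_{n+1}$, and the pair obeys the step clauses for the elements of
$D_n$.

Lemma~\ref{lem:copy} is unchanged. In Lemma~\ref{lem:succ}, where $V$ has
domain $D_n$, define $f$ on $D_n$ as before, using only~(i) and~(iii). On
$D_{n+1}\setminus D_n$, let $f$ be any covering of $|N|$. Then $f$ is a
covering without appeal to~(ii), and the rest of the proof stands.
Lemma~\ref{lem:goal} holds with the same proof, provided that in a goal
$L(d)$ the element $d$ belongs to $|W|$, and hence to every world reachable
from $W$.

For the final construction, start with a world on $D_0$ and list the goals
for all $d\in\bigcup_nD_n\setminus C$. If a stage calls for $L(d)$ before
$d$ has appeared, use the goal $\true$ instead. Since every stage adds a
world, this happens only finitely often for each $d$. The resulting sequence
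is a model of $\TProb$ with expanding domains. \qed
\end{proof}

\section{Conclusions}
\label{sec:concl}
We have proved monodic temporal resolution complete, over both constant and
expanding domains, by constructing a model directly from a universal part
that is closed under the rules. The first-order content of the theorem lies
in the Successor Lemma, where each of the three kinds of derived clause is
used once. What remains is the argument that one would give for
propositional temporal logic.

The behaviour graph remains useful for other purposes. As a finite object,
it yields complexity bounds~\cite{DFKL07}, which we have not addressed. It
would be interesting to see whether the present construction also shortens
the completeness proofs for the fine-grained calculi used in
implementations~\cite{KDDFH05,LH10}.

\end{document}
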